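# The full Ericksen–Leslie system in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ericksen–Leslie model with general Oseen–Frank energy and general Leslie stress in an arbitrary bounded Lipschitz domain of $\mathbb R^3$. For strong anchoring and for the natural boundary condition, we prove local well-posedness in the critical space $L^3_\sigma\times W^{1,3}$. Solutions starting near any defect-free local minimiser of the energy are global and converge to an equilibrium. Parodi's relation is not assumed, and the Frank constants need not be close to each other. Earlier well-posedness results for this model in bounded domains required a smooth boundary and much more regular data.

## 1. Introduction

The subject of this article is the isothermal Ericksen–Leslie model [3, 17], with all its elastic and viscous terms, on a bounded Lipschitz domain $\Omega\subset\mathbb R^3$. The velocity $u$, the pressure $\pi$ and the director $d$ solve

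$$
\begin{aligned}
\partial_tu+(u\cdot\nabla)u+\nabla\pi&=\operatorname{div}\big(\sigma^L-[\nabla d]^\top\partial_\xi W\big),&\operatorname{div}u&=0,\\
\gamma_1N+\gamma_2P_dDd&=P_d\big(\operatorname{div}\partial_\xi W-\partial_zW\big),&|d|&=1,
\end{aligned}\tag{1.1}
$$

with $u(0)=a$ and $d(0)=b$. Here $(\nabla u)_{ij}=\partial_ju_i$, $D=\operatorname{sym}\nabla u$ and $P_d=I-d\otimes d$. Further, $\dot d=\partial_td+(u\cdot\nabla)d$ and $N=\dot d-(\operatorname{skw}\nabla u)d$. The Oseen–Frank density $W(z,\xi)$ and the Leslie stress are

$$
2W(d,\nabla d)=k_1(\operatorname{div}d)^2+k_2(d\cdot\operatorname{curl}d)^2+k_3|d\times\operatorname{curl}d|^2+(k_2+k_4)\big(\operatorname{tr}(\nabla d)^2-(\operatorname{div}d)^2\big),
$$

$$
\sigma^L=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd,
$$

and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$. On $\partial\Omega$, with normal $n_\Omega$, we impose $u=0$ and either strong anchoring or the natural condition:

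$$
\text{(A)}\quad d=b,\qquad\qquad\text{(N)}\quad P_d\,(\partial_\xi W)\,n_\Omega=0 .
$$

Our hypotheses are positivity of the energy and of the dissipation.

**(F)** $k_1,k_2,k_3>0$. In case (N), the remaining Ericksen inequalities $k_2>|k_4|$ and $2k_1>k_2+k_4$ also hold.

**(L)** For $|n|=1$, the form
$$
\alpha_1(n\cdot Dn)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dn|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Dn+\gamma_1|N|^2\tag{1.2}
$$
is positive definite on trace-free symmetric $D$ and $N\perp n$.

Choudhury, Hussein and Tolksdorf [1] proved well-posedness in $L^3_\sigma\times W^{1,3}$ on Lipschitz domains for the simplified, semilinear model, with Neumann conditions or constant anchoring. They closed by expressing the hope that more general models could be treated. In smooth domains, Hieber and Prüss [12] handled the Leslie stress with isotropic elasticity. Hieber, Li and Wilke [11] proved local well-posedness of the full system under (N), in $C^3$ domains and for data in a subspace of $C^1\times C^2$. On $\mathbb R^3$, Hong and Mei [13] treated critical data for the Oseen–Frank energy without Leslie stress. Stability of local minimisers was studied for a Ginzburg–Landau approximation in [24].

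The semigroup method of [1] meets three obstacles in (1.1).

- The system is quasilinear, and through $N$ the momentum equation contains three derivatives of $d$. In a Lipschitz domain not even two derivatives can be estimated in $L^q$.
- The viscous operator is anisotropic, possibly nonsymmetric, and coupled to the director at leading order. The Stokes theory of [19, 20, 22] does not apply to it.
- A map $b\in W^{1,3}$ may be discontinuous, so the coefficients cannot be frozen at $t=0$.

We address the first by using derivatives in time in place of higher derivatives in space. For the second, we measure $\nabla u$ and $\partial_td$ in $L^2$ on balls of radius $\sqrt t$ and sum these norms in $\ell^p$. The coupled system can then be estimated by energy methods, because the pressure contributes only a small error on balls much larger than the diffusion length. For the third, we freeze the coefficients at each time scale separately and show that earlier scales have geometrically decaying influence.

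Time-weighted norms go back to Kato [15], and local $L^2$ norms at scale $\sqrt t$ are central in Koch and Tataru [16]. Treating the pressure as a nonlocal error in a local energy estimate is close in spirit to Tolksdorf's work on $\mathbb R^n$ [23].

Section 2 contains the tools and Section 3 the main results. Section 4 treats the linearised system. The theorems are proved in Sections 5 and 6, and Section 7 compares them with earlier work.

## 2. Preliminaries

Let $L^q_\sigma$ and $W^{1,q}_{0,\sigma}$ be the usual solenoidal spaces, $\mathbb P$ the Helmholtz projection and $A$ the Stokes operator. In case (A), let $V_q=W^{1,q}_0(\Omega)^3$ and let $-B$ be the Dirichlet Laplacian. In case (N), let $V_q=W^{1,q}(\Omega)^3$ and let $-B$ be the Neumann Laplacian.

### 2.1. An unconstrained system

In case (A), $k_4$ multiplies a null Lagrangian. As in [10], we may take $k_2+k_4=\min\{k_1,k_2,k_3\}$. In both cases we then have $W(n,\xi)\ge c|\xi|^2$ whenever $|n|=1$ and $\xi^\top n=0$.

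For $z\neq0$ and $n=z/|z|$, define a symmetric positive definite $\mathbb K(z)$ by
$$
\tfrac12\mathbb K(z)\xi:\xi=W(n,P_n\xi/|z|)+\tfrac12|\xi^\top n|^2 .
$$
For $d=\varrho n$ with $\varrho=|d|$, the associated energy is
$$
E(d):=\tfrac12\int_\Omega\mathbb K(d)\nabla d:\nabla d=\int_\Omega W(n,\nabla n)+\tfrac12|\nabla\varrho|^2 .\tag{2.1}
$$

For $(\xi,y)\in\mathbb R^{3\times3}\times\mathbb R^3$, form $\sigma^L$ from $n$, $D=\operatorname{sym}\xi$ and $N=P_ny-(\operatorname{skw}\xi)n$. Put
$$
\mathbb M(z)(\xi,y)=\big(\sigma^L-c\,\xi^\top+C(\operatorname{tr}\xi)I,\ \ \gamma_1N+\gamma_2P_nDn+(n\cdot y)n\big).
$$
The product $\mathbb M(z)(\xi,y)\cdot(\xi,y)$ equals (1.2) plus
$$
c\big(|\operatorname{skw}\xi|^2-|D|^2\big)+C(\operatorname{tr}\xi)^2+(n\cdot y)^2 .
$$
By (L), it is positive definite if $C$ is large and $c>0$ is small. The added stresses are divergence-free when $\xi=\nabla u$ and $\operatorname{div}u=0$.

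Outside $\{\frac12\le|z|\le2\}$, interpolate $\mathbb K$ and $\mathbb M$ smoothly with the identity. Then all their derivatives are bounded, and for some $\nu\in(0,1]$,
$$
\mathbb K=\mathbb K^\top,\qquad \mathbb K,\ \operatorname{sym}\mathbb M\ge\nu,\qquad|\mathbb K|,|\mathbb M|\le\nu^{-1}.\tag{2.2}
$$

Put $Q(z,\xi)=\frac12\partial_z(\mathbb K(z)\xi:\xi)$ and $(\Sigma,H)=\mathbb M(d)(\nabla u,\dot d)$. We shall solve
$$
\frac{\mathrm d}{\mathrm dt}\int u\cdot\varphi+\int(\Sigma-u\otimes u):\nabla\varphi+\int[\nabla d]^\top H\cdot\varphi=0\qquad(\varphi\in W^{1,2}_{0,\sigma}),\tag{2.3}
$$
$$
\int\big(H+Q(d,\nabla d)\big)\cdot\psi+\int\mathbb K(d)\nabla d:\nabla\psi=0\qquad(\psi\in V_2).\tag{2.4}
$$
The second equation says $E'(d)=-H$.

In the weak form of (1.1), the first equation is tested with $C^\infty_{c,\sigma}$. The second is tested with $\psi\in V_p$ satisfying $\psi\cdot d=0$, where $p>3$.

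**Lemma 2.1.** *Suppose $|d|=1$, $d(t)\in W^{1,p}$ with $p>3$, $u(t)\in W^{1,2}_{0,\sigma}$ and $\partial_td(t)\in L^2$. Then (2.3)–(2.4) is equivalent to the weak form of (1.1).*

*Proof.* For tangential $\psi$, (2.4) is the director equation. For $\psi$ parallel to $d$, it holds automatically, by (2.1) and $H\cdot d=0$.

Since $\mathbb K(d)$ is continuous, interior estimates for (2.4) improve $\nabla d\in L^q_{\rm loc}$ to $L^{3q/(6-q)}_{\rm loc}$ when $3<q\le4$. After finitely many steps $\nabla d\in L^4_{\rm loc}$, and difference quotients give $d\in W^{2,2}_{\rm loc}$. Hence
$$
\operatorname{div}([\nabla d]^\top\partial_\xi W)=[\nabla d]^\top H+\nabla W,
$$
and the two momentum equations agree. ∎

### 2.2. Known linear estimates

**Proposition 2.2.** *There is $p_0=p_0(\Omega,\nu)\in(3,4]$ such that the following hold for $3\le q\le p_0$ and for both boundary conditions.*

*(a) $\mathbb P$ is bounded on $L^q$ and on $L^{q'}$.*

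*(b) $-A$ and $-B$ generate bounded analytic semigroups on $L^q_\sigma$ and $L^q$. For $t\le1$ their $L^3\to L^q$ norms are at most $Ct^{-\frac12(1-3/q)}$. The domains of $A^{1/2}$ and $B^{1/2}$ are $W^{1,q}_{0,\sigma}$ and $V_q$, and $\|A^{1/2}f\|_q$ and $\|B^{1/2}f\|_q$ are equivalent to $\|\nabla f\|_q$.*

*(c) Let $\mathbb K_0$ be constant and satisfy (2.2). If $w\in V_2$ and $\int(\mathbb K_0\nabla w+G):\nabla\psi=0$ for all $\psi\in V_2$, then $\|\nabla w\|_q\le C\|G\|_q$.*

Part (a) is from [4]. For (b), see [14, 19, 22] and [1, Sections 2 and 6].

For (c), see [8] in the Neumann case. The Dirichlet case is written out in [9] for elasticity, and the argument applies to all constant symmetric systems, as we recall. Near a boundary portion where a null solution has zero data, the Rellich estimates [2, 7] bound the nontangential maximal function of its gradient in $L^2$. Gehring's lemma raises this exponent to $2+\varepsilon$. The gradient therefore satisfies a reverse Hölder inequality with exponent $\frac32(2+\varepsilon)>3$, and the real-variable theorem of [18] gives (c).

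From now on we fix
$$
p\in(3,p_0],\qquad\vartheta=\tfrac12\big(1-\tfrac3p\big),
$$
and $s$ denotes either $3$ or $p$.

### 2.3. Local norms

For $r\le r_0(\Omega)\le1$, consider the dilated domain $O=r^{-1}\Omega$. The constants in Proposition 2.2(a) and (c) are dilation invariant. All constants below are independent of $r$.

Cover $O$ by unit balls $B_i$ centred at a maximal $1$-separated subset of $O$. Choose nonnegative $\phi_i\in C_c^\infty(2B_i)$ with $\sum\phi_i=1$ on $O$, $\phi_i\ge c$ on $O\cap B_i$, and $|\nabla\phi_i|\le C$. Using balls in the interior and graph cylinders at the boundary, choose open sets $O_i$ with
$$
O\cap5B_i\subset O_i\subset O\cap\Lambda B_i,
$$
each star-shaped with respect to a ball of radius $1/\Lambda$. Here $\Lambda=\Lambda(\Omega)$.

The Sobolev and Poincaré inequalities hold uniformly on the $O_i$. The Bogovskiĭ operators $\mathcal B_i:L^q_0(O_i)\to W^{1,q}_0(O_i)^3$, which are right inverses of the divergence, are uniformly bounded [6]. Define
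$$
\|f\|_{s,q}=\Big(\sum_i\|f\|_{L^q(O\cap B_i)}^s\Big)^{1/s},
$$
and likewise for other outer exponents. Using $O_i$ instead gives an equivalent norm. If the inner exponent does not exceed the outer one, Jensen's inequality gives
$$
\|f\|_{s,q}\le C\rho^{3/s}\|f(\rho\,\cdot)\|_{s,q}\qquad(0<\rho\le1).\tag{2.5}
$$

Linear estimates between these norms extend to Hilbert-space-valued functions. Indeed, for finite exponents, $\|(\sum|f_k|^2)^{1/2}\|$ is equivalent to the expectation of $\|\sum g_kf_k\|$, where the $g_k$ are independent standard Gaussians. We use this without further comment.

**Lemma 2.3.** *There is $\varepsilon_1>0$ with the following property. Let $\mathbb K=\mathbb K(x)$ satisfy (2.2) and have oscillation at most $\varepsilon_1$ on $O\cap2B_i$. If $w\in V_2(O)$ and $\int(\mathbb K\nabla w+G):\nabla\psi+g\cdot\psi=0$ for all $\psi\in V_2(O)$, then*
$$
\|\nabla w\|_{L^s(O\cap B_i)}\le C\big(\|G\|_{L^s(O_i)}+\|g\|_{L^{s/2}(O_i)}+\|w\|_{W^{1,2}(O_i)}\big).
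$$

*Proof.* Take $\zeta\in C_c^\infty(2B_i)$ equal to one on $B_i$. Then $\zeta w$ solves an equation of the same form with
$$
G'=\zeta G-\mathbb K(w\otimes\nabla\zeta)\in L^s,\qquad g'=\zeta g+(\mathbb K\nabla w+G)\nabla\zeta\in L^{s/2}.
$$
Since $s\ge3$, we can absorb $g'$ into $G'$. In case (A), use the gradient of its Newtonian potential. In case (N), $g'$ has mean zero and we use $\mathcal B_ig'$.

Replace $\mathbb K$ outside $2B_i$ by one of its values inside. The estimate now follows from Proposition 2.2(c) and a Neumann series. ∎

Taking $r$ small shows that, for $\mathbb K\in C(\overline\Omega)$ satisfying (2.2),
$$
1-\operatorname{div}\mathbb K\nabla:V_p\to V_{p'}^*\quad\text{is an isomorphism.}\tag{2.6}
$$
Note also that $L^{p/2}$ embeds compactly into $V_{p'}^*$, because $p>3$.

The next lemma will control the pressure.

**Lemma 2.4.** *For each $\delta>0$ there is a linear map $\mathcal T:W^{1,2}_0(O)^3\to W^{1,2}_{0,\sigma}(O)$ such that*
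$$
\|\mathbb Ph-\mathcal Th\|_{s',2}\le\delta\|(h,\nabla h)\|_{s',2},\qquad\|(\mathcal Th,\nabla\mathcal Th)\|_{s',2}\le C_\delta\|(h,\nabla h)\|_{s',2}.
$$

*Proof.* Normalise $\|(h,\nabla h)\|_{s',2}=1$ and write $y=\mathbb Ph=h-\nabla\varpi$. Since $s'<2$, Proposition 2.2(a) gives $\|\nabla\varpi\|_{L^{s'}}\le C$. The Caccioppoli and Sobolev–Poincaré inequalities give
$$
\|\nabla\varpi\|_{L^2(O\cap B_i)}\le C\big(\|\nabla\varpi\|_{L^{s'}(O_i)}+\|h\|_{L^2(O_i)}\big).
$$
Apply Lemma 2.3 for the Neumann Laplacian to $\varpi$ minus its mean on $O_i$. Together with the interior $W^{2,2}$ estimate, this yields, for $0<\eta<\frac12$,
$$
\|y\|_{s',3}\le C,\qquad\|1_{\{\operatorname{dist}(\cdot,\partial O)>\eta\}}\nabla y\|_{s',2}\le C\eta^{-1}.\tag{2.7}
$$

Put $y_i=\phi_iy-\mathcal B_i(y\cdot\nabla\phi_i)$. Extended by zero, this field is divergence-free in $\mathbb R^3$. Contract it by the factor $1-\eta^2$ towards the centre of the ball with respect to which $O_i$ is star-shaped. Then mollify at scale $\eta^2/(2\Lambda)$. The result $\tilde y_i$ belongs to $C^\infty_{c,\sigma}(O_i)$. Define
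$$
\mathcal Th=\sum_i\tilde y_i+\sum_i\mathcal B_i(y\cdot\nabla\phi_i).
$$
This field is solenoidal and satisfies the second estimate, with a constant depending on $\eta$.

Moreover, $y-\mathcal Th=\sum(y_i-\tilde y_i)$. Cut $\phi_iy$ off at distance comparable to $\eta$ from $\partial O$. By (2.7) and Hölder's inequality, this splits $y_i$ into a part of $L^2$ norm at most $\eta^{1/6}M_i$ and a part of $W^{1,2}(\mathbb R^3)$ norm at most $\eta^{-1}M_i$, where $\|(M_i)\|_{\ell^{s'}}\le C$. Thus
$$
\|y_i-\tilde y_i\|_2\le C(\eta^{1/6}+\eta)M_i .
$$
Choosing $\eta$ small proves the first estimate. ∎

## 3. Main results

At scale $r$, a quantity $F$ of weight $m$ is replaced by $r^mF(r^2t,rx)$ on $J\times r^{-1}\Omega$, where $J=(\frac18,1)$. The director has weight $0$ and the velocity has weight $1$. For rescaled functions write
$$
|F|_\beta(x)=\|F(\cdot,x)\|_{H^\beta(J)}.
$$
For $T\le T_0:=r_0^2$, define
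$$
[u,d]_{s,T}=\sup_{0<r\le\sqrt T}\Big(\big\||u|_1+|\nabla u|_1+|\partial_td|_1+|\nabla d|_{3/2}\big\|_{s,2}+\big\||\nabla d|_1\big\|_{s,s}\Big).
$$
By Sobolev's inequality, this quantity controls Kato's norms:
$$
t^{\frac12(1-3/s)}\|(u,\nabla d)(t)\|_{L^s(\Omega)}\le C[u,d]_{s,T}\qquad(0<t\le T).\tag{3.1}
$$

Data $a\in L^3_\sigma$ and $b\in W^{1,3}(\Omega;\mathbb S^2)$ are *admissible* if $b\in V_3+W^{1,p}$. In case (N) this is no restriction. In case (A) it says that the anchoring lies in $W^{1-1/p,p}(\partial\Omega)$, as every Lipschitz anchoring does. Put
$$
\kappa_T(a,b)=\inf\Big\{\|a_0\|_3+\|\nabla b_0\|_3+T^\vartheta\big(\|a_1\|_p+\|\nabla b_1\|_p\big)\Big\}.\tag{3.2}
$$
The infimum is over $a=a_0+a_1$ and $b=b_0+b_1$ with $a_1\in L^p_\sigma$ and $b_0\in V_3$. By density, $\kappa_T(a,b)\to0$ as $T\to0$.

A *regular solution* on $[0,T)$ is a weak solution
$$
(u,d)\in C\big([0,T);L^3_\sigma\times W^{1,3}(\Omega;\mathbb S^2)\big)
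$$
of (1.1) with initial value $(a,b)$ and $d(t)-b\in V_3$, which has two further properties. First, $[u,d]_{p,\tau}\to0$ as $\tau\to0$. Second, on compact intervals $I\subset(0,T)$,
$$
u\in H^1(I;W^{1,2}_{0,\sigma}),\quad d\in H^2(I;L^2),\quad\nabla d\in H^{3/2}(I;L^2)\cap L^p(\Omega;H^1(I)).\tag{3.3}
$$

**Theorem 3.1.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, assume (F) and (L), and impose (A) or (N). Let $(a,b)$ be admissible.*

*(a) There is a unique maximal regular solution, defined on an interval $[0,T^*)$.*

*(b) There are $\varepsilon_0,C>0$, independent of the data, such that $T\le T_0$ and $\kappa_T(a,b)\le\varepsilon_0$ imply $T^*>T$ and $[u,d]_{p,T}\le C\kappa_T(a,b)$.*

*(c) If $T^*<\infty$, then $\|(u,\nabla d)(t)\|_p\ge c\,(T^*-t)^{-\vartheta}$ for $t$ near $T^*$.*

*(d) The energy $\mathcal E=\frac12\|u\|_2^2+E(d)$ satisfies $\mathcal E(t)+\int_0^t\mathcal D=\mathcal E(0)$, where $\mathcal D$ is the integral of (1.2) over $\Omega$.*

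*(e) Suppose admissible data $(a^k,b^k)$ converge to $(a,b)$ in $L^3\times W^{1,3}$, with $b^k-b\in V_3$. For $0<t_1<T<T^*$, their solutions exist on $[0,T]$ for large $k$. They converge to $(u,d)$ in $C([0,T];L^3\times W^{1,3})$ and in $C([t_1,T];L^p\times W^{1,p})$.*

An *equilibrium* is a map $d_*\in W^{1,p}(\Omega;\mathbb S^2)$ with $E'(d_*)=0$ on $V_p$.

**Theorem 3.2.** *Under the same hypotheses, the following hold.*

*(a) If a global regular solution is bounded in $L^p\times W^{1,p}$ for $t\ge1$, then it converges in that space to $(0,d_\infty)$, where $d_\infty$ is an equilibrium.*

*(b) Let $d_*\in W^{1,p}(\Omega;\mathbb S^2)$ be a local minimiser of $E$, in the $W^{1,p}$ topology, among sphere-valued maps in $d_*+V_p$. If $b-d_*\in V_3$ and $\|a\|_3+\|b-d_*\|_{W^{1,3}}$ is small enough, then the solution is global. For $t\ge1$ it stays in any prescribed $L^p\times W^{1,p}$ neighbourhood of $(0,d_*)$, and it converges to an equilibrium of energy $E(d_*)$.*

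*(c) Under (N), or under (A) with constant anchoring, the solution is global whenever $\|a\|_3+\|\nabla b\|_3$ is small enough. Its energy decays exponentially.*

## 4. A digression on the linearised system

Let $\mathbb M$ and $\mathbb K$ now be given coefficients satisfying (2.2). For data $\mathcal F=(\Phi,f,G,g)$, put $(\Sigma,H)=\mathbb M(\nabla v,\partial_tw)+\Phi$ and consider
$$
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int v\cdot\varphi+\int\Sigma:\nabla\varphi+\int f\cdot\varphi&=0&&(\varphi\in W^{1,2}_{0,\sigma}),\\
\int(H+g)\cdot\psi+\int(\mathbb K\nabla w+G):\nabla\psi&=0&&(\psi\in V_2).
\end{aligned}\tag{4.1}
$$
Solutions take values in $W^{1,2}_{0,\sigma}\times V_2$ and vanish for $t<0$. The equations hold in the sense of distributions in time, across $t=0$. The system is scale invariant if $\Phi,f,G,g$ have weights $2,3,1,2$.

### 4.1. Time-independent coefficients

In this case solutions on $(-\infty,T)$ are unique: mollify in time and test with $(v,\partial_tw)$. Let $\widehat F$ be the Laplace transform, let $\lambda=\omega+i\tau$, and put
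$$
\langle F\rangle_\beta(x)^2=\int_{\mathbb R}|\lambda|^{2\beta}|\widehat F(\lambda,x)|^2\,\mathrm d\tau .
$$
This is an equivalent $H^\beta(\mathbb R)$ norm of $e^{-\omega t}F(t,x)$.

**Lemma 4.1.** *There is $\omega\ge1$ with the following property. For measurable time-independent coefficients on $O$, any $\beta\in\mathbb R$, and data supported in $t\ge0$, system (4.1) has a solution satisfying*
$$
\big\|\langle v\rangle_{\beta+\frac12}+\langle\nabla v\rangle_\beta+\langle w\rangle_{\beta+1}+\langle\nabla w\rangle_{\beta+\frac12}\big\|_{s,2}\le CY,
$$
*provided that*
$$
Y:=\big\|\langle\Phi\rangle_\beta+\langle G\rangle_{\beta+\frac12}\big\|_{s,2}+\big\|\langle f\rangle_\beta+\langle g\rangle_{\beta+\frac12}\big\|_{s,6/5}<\infty .
$$

*Proof.* Take Laplace transforms and omit the hats. Set
$$
Z=(\lambda^{1/2}v,\nabla v,\lambda w,\lambda^{1/2}\nabla w),\qquad(\Sigma_0,H_0)=\mathbb M(\nabla v,\lambda w).
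$$
For a weight $m(x)\ge0$, define
$$
R_1=\int m\big(\lambda|v|^2+\Sigma_0:\nabla\bar v\big),\qquad R_2=\int m\big(H_0\cdot\overline{\lambda w}+\bar\lambda\,\mathbb K\nabla w:\nabla\bar w\big).
$$
By (2.2), $\operatorname{Re}(R_1+R_2)\ge\nu\int m(|\nabla v|^2+|\lambda w|^2)$. Looking at $R_1$ and $R_2$ separately then bounds the other two components of $Z$. Hence
$$
\int m|Z|^2\le C(|R_1|+|R_2|).\tag{4.2}
$$

Take first $m=1$. The Lax–Milgram lemma, with the second equation multiplied by $\bar\lambda$, gives a solution operator that is holomorphic for $\operatorname{Re}\lambda>0$. For $\operatorname{Re}\lambda\ge1$, (4.2) gives
$$
\|Z\|_2\le C\big(\|\Phi\|_2+\|f\|_{6/5}+|\lambda|^{1/2}(\|G\|_2+\|g\|_{6/5})\big).
$$
The Paley–Wiener theorem yields a solution supported in $t\ge0$.

Now regard all functions as taking values in $L^2(|\lambda|^{2\beta}\mathrm d\tau)$. The number $z=\|Z\|_{s,2}$ is finite, by the last estimate, Minkowski's inequality and the boundedness of $O$. Choose
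$$
m_i=\|Z\|_{L^2(O\cap B_i)}^{s-2},\qquad m=\sum_im_i\phi_i,\qquad h=\sum_im_i\mathcal B_i(v\cdot\nabla\phi_i).
$$
The weight $m$ does not depend on $\lambda$. Test (4.1) with the complex conjugates of
$$
\varphi=mv-h+\mathcal Th\in W^{1,2}_{0,\sigma},\qquad\psi=m\lambda w .
$$
Since $\|(m_i)\|_{\ell^{s/(s-2)}}=z^{s-2}$, Hölder's inequality and Lemma 2.4 give
$$
\begin{aligned}
\|\lambda^{1/2}(\mathbb Ph-\mathcal Th)\|_{s',2}&\le C\delta z^{s-1},\\
\|\nabla\varphi-m\nabla v\|_{s',2}+\|\lambda^{-1/2}(\nabla\psi-m\lambda\nabla w)\|_{s',2}&\le C_\delta\,\omega^{-1/2}z^{s-1},\\
\|(\varphi,\nabla\varphi,\psi,\lambda^{-1/2}\nabla\psi)\|_{s',2}&\le C_\delta z^{s-1}.
\end{aligned}
$$
Because $v$ is solenoidal,
$$
\lambda\int v\cdot\bar\varphi=\lambda\int m|v|^2-\lambda\int v\cdot\overline{(\mathbb Ph-\mathcal Th)}.
$$
The first of the three bounds controls the last term. The second controls the errors paired with $\Sigma_0$ and $\mathbb K\nabla w$. The third controls the data, using $W^{1,2}(O_i)\subset L^6(O_i)$ for $f$ and $g$. Integrating (4.2) against $|\lambda|^{2\beta}\mathrm d\tau$ therefore gives
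$$
z^s\le\big(C\delta+C_\delta\,\omega^{-1/2}\big)z^s+C_\delta Yz^{s-1}.
$$
Choose $\delta$ small and then $\omega$ large. ∎

### 4.2. Slowly varying coefficients

Let $\mathbb E^s_T$ consist of the pairs $(v,w)$ with values in $W^{1,2}_{0,\sigma}\times V_2$ for which $[v,w]_{s,T}<\infty$ and $w(t)\to0$ in $L^2$ as $t\to0$. Write $w=\int_0^t\partial_tw$ and sum (2.5) over dyadic scales. This gives, at every scale,
$$
\||w|_2\|_{s,2}\le C[v,w]_{s,T}.\tag{4.3}
$$
Thus $\mathbb E^s_T$ is a Banach space.

The *size* of $\mathcal F$ at scale $r$ is the following quantity, computed after rescaling:
$$
\big\||\Phi|_1+|G|_{3/2}\big\|_{s,2}+\||f|_1\|_{2,6/5}+\||g|_{3/2}\|_{s,6/5}+\||G|_1\|_{s,s}+\||g|_1\|_{s,s/2}.
$$
Its supremum over $r\le\sqrt T$ is the norm of $\mathbb F^s_T$. The outer exponent $2$ for $f$ is needed for the decay in Step 1 below. By (2.5), in these spaces all integrals in (4.1) are integrable in time up to $t=0$.

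**Proposition 4.2.** *After decreasing $\varepsilon_1$, the following holds. Let $T\le T_0$, and let $\mathbb M(t,x)$ and $\mathbb K(t,x)$ satisfy (2.2) and*
$$
\begin{gathered}
t|\partial_t(\mathbb M,\mathbb K)|+t^2|\partial_t^2(\mathbb M,\mathbb K)|\le\varepsilon_1,\\
|\mathbb K(t,x)-\mathbb K(t,y)|\le\varepsilon_1\quad\text{if }|x-y|\le4\sqrt t .
\end{gathered}\tag{4.4}
$$
*For each $\mathcal F\in\mathbb F^s_T$, system (4.1) has a unique solution $\mathcal S\mathcal F\in\mathbb E^s_T$, and $\|\mathcal S\|\le C$ independently of $T$. Data in $\mathbb F^3_T\cap\mathbb F^p_T$ give a solution in $\mathbb E^3_T\cap\mathbb E^p_T$.*

*Proof. Step 1: one scale.* Suppose the coefficients are time-independent, and $\mathbb K$ satisfies the oscillation condition of Lemma 2.3 at scale $r$. Let $Y_j$ be the size of $\mathcal F$ at scale $2^{-j}r$. We claim that, at scale $r$, the expression defining $[v,w]_{s,T}$ and the norm $\||w|_2\|_{s,2}$ are at most
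$$
C\sum_{j\ge0}2^{-j/2}Y_j .\tag{4.5}
$$

Rescale so that $r=1$. Use a smooth partition of unity in time to split $\mathcal F=\sum\mathcal F_j$ on $(0,1)$, with $\mathcal F_j$ supported in $4^{-j}J$. Extend $\mathcal F_0$ boundedly past $t=1$. For $j\le2$, apply Lemma 4.1 with $\beta=1$.

For $j\ge3$ put $\rho=2^{-j}$, and take the $L^1$ norm of $\mathcal F_j$ in time. By (2.5), the resulting spatial norms are at most
$$
C\rho^{3/s}Y_j\ \text{ for }\Phi\text{ and }g,\qquad C\rho^{1+3/s}Y_j\ \text{ for }G,\qquad C\rho^{-1+3/2}Y_j\ \text{ for }f .
$$
Since $L^1(\mathbb R)\subset H^{-3/2}(\mathbb R)$, Lemma 4.1 with $\beta=-2$ bounds the solution for $\sum_{j\ge3}\mathcal F_j$ by (4.5).

These data vanish for $t>1/64$. If $\chi\in C_c^\infty(1/32,2)$, then $(\chi v,\chi w)$ solves (4.1) with data
$$
\big(-\mathbb M(0,\chi'w),\,-\chi'v,\,0,\,0\big).
$$
A bound at level $\beta$ near $\operatorname{supp}\chi$ therefore gives a bound at level $\beta+\frac12$ for $(\chi v,\chi w)$. Six nested cut-offs bring us to $\beta=1$ on $J$.

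It remains to bound $\||\nabla w|_1\|_{s,s}$. Apply Lemma 2.3 to the second equation of (4.1), with values in $H^1(J)$ and with $H+g$ in place of $g$. This proves the claim.

*Step 2: a priori estimate.* Let $(v,w)\in\mathbb E^s_T$ solve the system with variable coefficients. Freeze them at time $r^2$ and move the differences into $\Phi$ and $G$. By (4.4), the additional data have size at most $C\varepsilon_1(1+j)[v,w]_{s,T}$ at scale $2^{-j}r$. Taking the supremum of (4.5) over $r$ gives
$$
[v,w]_{s,T}\le C\|\mathcal F\|_{\mathbb F^s_T}+C\varepsilon_1[v,w]_{s,T}.
$$
The last term is absorbed if $\varepsilon_1$ is small.

*Step 3: existence.* Consider first identity coefficients, and cut the data off near $t=0$. By Step 1 the corresponding solutions are bounded in $\mathbb E^s_T$ and converge at each fixed scale. By (2.5) and dominated convergence, their limit solves (4.1).

The segment from the identity to $(\mathbb M,\mathbb K)$ preserves (2.2) and (4.4). Along it, the change of the operator is bounded from $\mathbb E^s_T$ to $\mathbb F^s_T$. Step 2 and the method of continuity give existence. The same argument works in the intersection spaces. ∎

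## 5. Proof of Theorem 3.1

### 5.1. Existence

Choose a splitting in (3.2) of size $\mu\le2\varepsilon_0$, and put
$$
\bar u(t)=e^{-tA}a,\qquad\bar d(t)=b_1+e^{-tB}b_0 .
$$
Proposition 2.2(b) gives, for $k\le2$ and $t\le T$,
$$
t^{k+\vartheta}\big\|\partial_t^k\big(\bar u,\nabla\bar d,\sqrt t\,\nabla\bar u,\sqrt t\,\partial_t\bar d\big)\big\|_p\le C\mu .\tag{5.1}
$$
By density, the left-hand side tends to zero as $t\to0$. Minkowski's inequality yields
$$
[\bar u,\bar d]_{p,T}\le C\mu,\qquad\lim_{\tau\to0}[\bar u,\bar d]_{p,\tau}=0 .
$$

By Morrey's inequality at scale $\sqrt t$, the coefficients $\mathbb M(\bar d)$ and $\mathbb K(\bar d)$ satisfy (4.4) if $\varepsilon_0$ is small. Let $\mathcal S$ be their solution operator. The oscillation of $\bar d(t)$ at this scale is at most $C\mu$, and $\|\bar d(t)-b\|_3\le C\mu\sqrt t$. Since $|b|=1$, it follows that
$$
\big||\bar d|-1\big|\le C\mu .\tag{5.2}
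$$

Write $u=\bar u+v$ and $d=\bar d+w$. Then (2.3)–(2.4) becomes
$$
(v,w)=\mathcal S\big(\mathcal F_{\rm lin}+\mathcal Q(v,w)\big),\tag{5.3}
$$
where
$$
\mathcal F_{\rm lin}=\big(\mathbb M(\bar d)(\nabla\bar u,\partial_t\bar d)-(\nabla\bar u,0),\ 0,\ \mathbb K(\bar d)\nabla\bar d,\ 0\big).
$$
With $H$ the second component of $\mathbb M(d)(\nabla u,\dot d)$, the components of $\mathcal Q$ are
$$
\begin{aligned}
\Phi&=(\mathbb M(d)-\mathbb M(\bar d))(\nabla u,\partial_td)+\mathbb M(d)(0,(u\cdot\nabla)d)-(u\otimes u,0),\\
f&=[\nabla d]^\top H,\qquad G=(\mathbb K(d)-\mathbb K(\bar d))\nabla d,\qquad g=Q(d,\nabla d).
\end{aligned}
$$
By (4.4), $\|\mathcal F_{\rm lin}\|_{\mathbb F^p_T}\le C[\bar u,\bar d]_{p,T}$.

**Lemma 5.1.** *If $[\bar u,\bar d]_{p,T}$, $[v,w]_{p,T}$ and $[v',w']_{p,T}$ are at most $R\le1$, then, for $s=3$ and $s=p$,*
$$
\|\mathcal Q(v,w)\|_{\mathbb F^s_T}\le CR^2,\qquad\|\mathcal Q(v,w)-\mathcal Q(v',w')\|_{\mathbb F^s_T}\le CR\,[v-v',w-w']_{p,T}.
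$$

*Proof.* Fix a scale. Let $X_i$ be the sum of the following norms on $O_i$:
$$
\begin{array}{ll}
|w|_1\text{ in }L^\infty,&|u|_1\text{ and }|w|_{3/2}\text{ in }L^6,\\
|\nabla d|_1\text{ in }L^p,\qquad&|\nabla u|_1,\ |\partial_td|_1\text{ and }|\nabla d|_{3/2}\text{ in }L^2 .
\end{array}
$$
Sobolev's inequality and (4.3) give $\|(X_i)\|_{\ell^p}\le CR$.

The space $H^1(J)$ is an algebra. By interpolation, it acts on $H^{1/2}(J)$ by multiplication. Hence
$$
|F_1F_2|_{3/2}\le C\big(|F_1|_1|F_2|_{3/2}+|F_1|_{3/2}|F_2|_1\big).
$$
Let $\Gamma$ be smooth and bounded together with its derivatives. The chain rule gives $|\Gamma(d)|_1\le C$ and $|\Gamma(d)|_{3/2}\le C(1+|w|_{3/2})$. For $d'=\bar d+w'$, the mean value formula then gives
$$
\begin{aligned}
|\Gamma(d)-\Gamma(d')|_1&\le C|w-w'|_1,\\
|\Gamma(d)-\Gamma(d')|_{3/2}&\le C|w-w'|_{3/2}+C\big(|w|_{3/2}+|w'|_{3/2}\big)|w-w'|_1 .
\end{aligned}\tag{5.4}
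$$

We obtain the following pointwise bounds. The last column is the space in which each is estimated on $O_i$.
$$
\begin{array}{lll}
|\Phi|_1&\lesssim|w|_1\big(|\nabla u|_1+|\partial_td|_1\big)+|u|_1|\nabla d|_1+|u|_1^2&L^2\\
|f|_1&\lesssim|\nabla d|_1\big(|\nabla u|_1+|\partial_td|_1+|u|_1|\nabla d|_1\big)&L^{6/5}\\
|G|_{3/2}&\lesssim|w|_{3/2}|\nabla d|_1+|w|_1|\nabla d|_{3/2}&L^2\\
|g|_{3/2}&\lesssim|\nabla d|_1|\nabla d|_{3/2}+|w|_{3/2}|\nabla d|_1^2&L^{6/5}\\
|G|_1&\lesssim|w|_1|\nabla d|_1&L^p\\
|g|_1&\lesssim|\nabla d|_1^2&L^{p/2}
\end{array}
$$
By Hölder's inequality each norm is at most $CX_i^2$. Since $p\le4$, we have $\|(X_i^2)\|_{\ell^2}\le CR^2$. This proves the first estimate.

For the second, subtract the products one factor at a time and use (5.4). Each local norm is then at most $C(X_i+X_i')X_i''$, where $X_i'$ is formed from $(\bar u+v',d',w')$ and $X_i''$ from the differences. Sum as before. ∎

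For small $\varepsilon_0$, the contraction principle solves (5.3), with $[v,w]_{p,T}\le C\mu$. Applying the same estimates on shorter intervals gives
$$
[v,w]_{p,\tau}\le C[\bar u,\bar d]_{p,\tau}\longrightarrow0\qquad(\tau\to0).\tag{5.5}
$$
The regularity (3.3) follows from the finiteness of these norms.

### 5.2. Recovering the constraint $|d|=1$

By (5.2) and $\|w\|_\infty\le C\mu$, we may write $d=\varrho n$ with $\frac12\le\varrho\le2$. The function $\psi=(\varrho-1)n$ lies in $V_2$, since $\varrho=1$ on the boundary in case (A). By construction,
$$
H\cdot n=n\cdot\dot d=\partial_t\varrho+u\cdot\nabla\varrho .
$$
Testing (2.4) with $\psi$ and using (2.1) gives
$$
\tfrac12\frac{\mathrm d}{\mathrm dt}\|\varrho-1\|_2^2+\|\nabla\varrho\|_2^2=0 .
$$
Since $d(t)\to b$ in $L^2$ as $t\to0$, we conclude that $\varrho\equiv1$.

### 5.3. Continuity in time

For $t>0$, (3.3) gives continuity in $L^p\times W^{1,p}$. At $t=0$, the pair $(\bar u,\bar d)$ is continuous in $L^3\times W^{1,3}$. By (3.1) it suffices to prove $[v,w]_{3,\tau}\to0$.

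By Lemma 5.1 and (5.5), $\|\mathcal Q(v,w)\|_{\mathbb F^3_\tau}\to0$. Proposition 2.2(b) and density show that, as $t\to0$,
$$
t^{k+1/2}\|\partial_t^k(\nabla\bar u,\partial_t\bar d)\|_3\to0\quad(k=0,1),\qquad t^k\|\partial_t^k\nabla\bar d\|_3\to0\quad(k=1,2).
$$
In particular, the $\Phi$-component of $\mathcal F_{\rm lin}$ tends to zero in $\mathbb F^3_\tau$. We also have $t^k\|\partial_t^k\bar d\|_\infty\to0$ for $k=1,2$, by the vanishing in (5.1). Hence $G_0=\mathbb K(\bar d)\nabla\bar d$ satisfies
$$
G_0(t)\to\mathbb K(b)\nabla b,\qquad t^k\partial_t^kG_0(t)\to0\quad(k=1,2)\qquad\text{in }L^3 .
$$

Choose a time-independent $G_1\in C_c^\infty(\Omega)$. Subtracting $G_1$ from $G$ and $(0,\operatorname{div}G_1)$ from $\Phi$ does not change (4.1). The new contribution to $\Phi$ has norm $O(\sqrt\tau)$ in $\mathbb F^3_\tau$. Proposition 4.2 therefore gives
$$
\limsup_{\tau\to0}\,[v,w]_{3,\tau}\le C\|\mathbb K(b)\nabla b-G_1\|_3 .
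$$
The right-hand side can be made arbitrarily small. By Lemma 2.1, $(u,d)$ is a regular solution.

### 5.4. Uniqueness, continuation and the energy identity

For small $\tau$, every regular solution with data $(a,b)$ gives a solution of (5.3) in the contraction ball of $\mathbb E^p_\tau$. So two such solutions agree near $t=0$.

A regular solution, shifted to start at $t_0>0$, is again regular. Indeed, (3.3) gives the following bounds at scale $r\to0$:

- The terms $|u|_1$ and $|\nabla d|_1$ are $O(r^{1-3/p})$ in $L^p$.
- The terms $|\nabla u|_1$ and $|\partial_td|_1$ are $O(r^{1/2})$ in $L^2$.
- The seminorm of order $3/2$ of $\nabla d$ is $O(r^{3/2})$ in $L^2$.

Both the $L^2$ and the $L^p$ norm dominate $\|\cdot\|_{p,2}$. Uniqueness therefore propagates, and solutions glue to a maximal one.

Since $\kappa_T(u(t),d(t))\le T^\vartheta(\|u(t)\|_p+\|\nabla d(t)\|_p)$, restarting at time $t$ proves (c). Together with Section 5.1, this also gives (a) and (b).

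For $t>0$, (3.3) allows us to test (2.3) with $u$ and (2.4) with $\partial_td$. Adding the results gives
$$
-\mathcal E'=\int\mathbb M(d)(\nabla u,\dot d)\cdot(\nabla u,\dot d)=\mathcal D\ge\nu\big(\|\nabla u\|_2^2+\|\dot d\|_2^2\big).\tag{5.6}
$$
Continuity at $t=0$ gives (d).

### 5.5. Dependence on the data

**Lemma 5.2.** *Fix the anchoring in case (A). For each $M$, the set of pairs satisfying*
$$
\|u\|_{W^{1,2}}+\|d\|_{W^{1,p}}+\|E'(d)\|_{L^2}\le M
$$
*is precompact in $L^p\times W^{1,p}$.*

*Proof.* For $u$ this is Rellich's theorem. Given a sequence $d_k$, assume that it converges uniformly to $d$. Then $(\mathbb K(d_k)-\mathbb K(d))\nabla d_k\to0$ in $L^p$. The terms $E'(d_k)$ and $Q(d_k,\nabla d_k)$ are bounded in $L^{p/2}$, hence precompact in $V_{p'}^*$. Apply (2.6), with coefficient $\mathbb K(d)$, to $d_k-d_l$. A subsequence is Cauchy in $W^{1,p}$. ∎

To prove (e), fix a splitting of $(a,b)$ of size at most $\varepsilon_0$ for some small $T$. Add $(a^k-a,b^k-b)$ to $(a_0,b_0)$. For large $k$, the solutions exist on $[0,T]$ with uniform bounds. The data form a precompact set, so the limits in Sections 5.1 and 5.3 are uniform in $k$. Thus the solutions are equicontinuous at $t=0$ in $L^3\times W^{1,3}$.

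On $[t_1,T]$ they are bounded in the spaces (3.3). They are therefore equicontinuous in $L^p\times W^{1,p}$ and take values in a set as in Lemma 5.2. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging in the stated norms.

The limit solves the equations and is regular, by lower semicontinuity of the norms. It therefore equals $(u,d)$. Finitely many restarts extend the conclusion to every $T<T^*$. ∎

## 6. Proof of Theorem 3.2

We use Simon's method [21], through the following form of the gradient inequality [5, Theorem 2]. Let $X\subset\widetilde X\subset X^*$ be continuous embeddings of Banach spaces, with definite induced pairing on $X$. Suppose a $C^2$ functional $F$ on an open subset of $X$ has an analytic gradient with values in $\widetilde X$. Suppose also that its Hessian at a critical point $x_*$ is Fredholm of index zero from $X$ to $\widetilde X$. Then, for some $\theta\in[\frac12,1)$ and all $x$ near $x_*$,
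$$
|F(x)-F(x_*)|^\theta\le C\|F'(x)\|_{\widetilde X}.
$$

For an equilibrium $d_*$, apply this to $F=E(d_*+\cdot)$ with $X=V_p$ and $\widetilde X=V_{p'}^*$. The gradient is analytic, because $\mathbb K$ is analytic near $\mathbb S^2$ and $W^{1,p}\subset C(\overline\Omega)$. The Hessian is a compact perturbation of the isomorphism (2.6), because the embeddings $W^{1,p}\subset C(\overline\Omega)$ and $L^{p/2}\subset V_{p'}^*$ are compact.

Hence, in a small ball $\mathcal U$ around $(0,d_*)$ in $L^p_\sigma\times(d_*+V_p)$, solutions satisfy
$$
|\mathcal E-E(d_*)|^\theta\le C(\|u\|_2+\|H\|_2)\le C\mathcal D^{1/2}.\tag{6.1}
$$
In $\mathcal U$ we also have $\|\partial_td\|_2\le\|\dot d\|_2+\|u\|_6\|\nabla d\|_3\le C\mathcal D^{1/2}$. Suppose the solution stays in $\mathcal U$ on $[t_1,t_2)$, with $\mathcal E\ge E(d_*)$. Differentiating $(\mathcal E-E(d_*))^{1-\theta}$ and using (5.6) and (6.1) gives
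$$
\|d(t_2)-d(t_1)\|_2\le C\big(\mathcal E(t_1)-E(d_*)\big)^{1-\theta}.\tag{6.2}
$$

We also need a smoothing property, which follows from Theorem 3.1(b) and Lemma 5.2. For each bounded set in $L^p\times W^{1,p}$ with fixed anchoring, there is $\tau\in(0,1]$ such that the flow over time $\tau$ maps the set into a compact set. On a compact set, the $L^2\times L^2$ and $L^p\times W^{1,p}$ topologies coincide.

*Proof of (a).* By the smoothing property, the orbit is precompact for large times. Since $\mathcal D$ is integrable, there are $t_k\to\infty$ with $\mathcal D(t_k)\to0$. Along a subsequence, $(u,d)(t_k)\to(0,d_\infty)$ with $d_\infty$ an equilibrium. Consequently $\mathcal E(t)\downarrow E(d_\infty)$.

Let $\mathcal U$ be a small ball around $(0,d_\infty)$. Suppose that for all large $k$ the solution has a first exit time $t_k'>t_k$. By (6.2), $d(t_k')\to d_\infty$ in $L^2$, and hence in $W^{1,p}$. Convergence of the energy gives $u(t_k')\to0$ in $L^2$, and hence in $L^p$. This contradicts $(u,d)(t_k')\in\partial\mathcal U$.

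*Proof of (b).* Shrink $\mathcal U$ so that $E(d)\ge E(d_*)$ for sphere-valued maps in its closure. Let $\tau$ and a compact set $\mathcal C\ni(0,d_*)$ be given by the smoothing property for $\mathcal U$. Suppose the data tend to $(0,d_*)$ in $L^3\times W^{1,3}$. By Theorem 3.1(e), the solutions tend to $(0,d_*)$ in $C([\tau,2\tau];L^p\times W^{1,p})$.

A solution exists as long as it remains in $\mathcal U$. At a first exit time $t_2>2\tau$ it would lie in $\mathcal C\cap\partial\mathcal U$, which has positive $L^2\times L^2$ distance from $(0,d_*)$. But
$$
\|u(t_2)\|_2^2\le2\big(\mathcal E(\tau)-E(d_*)\big),
$$
and (6.2) with $t_1=\tau$ makes $\|d(t_2)-d_*\|_2$ small too. So no exit occurs for data sufficiently close to $(0,d_*)$. Part (a) gives convergence, and the gradient inequality gives $E(d_\infty)=E(d_*)$.

*Proof of (c).* Constant directors minimise $E$. If $\|\nabla b\|_3$ is small, Poincaré's inequality places $b$ near a constant unit vector in $W^{1,3}$. Part (b) applies, with a uniform threshold because $\mathbb S^2$ is compact.

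Test (2.4) with $d-e$, where $e$ is the anchoring value in case (A) and the mean of $d$ in case (N). For $t\ge1$, $\|d-e\|_\infty$ is small, so this gives $\|\nabla d\|_2\le C\|H\|_2$. Thus $\mathcal E\le C\mathcal D$, and (5.6) gives exponential decay. ∎

## 7. Concluding remarks

Taking $\mathbb M$ to be the identity and $W=\frac12|\nabla d|^2$, the proofs also cover the simplified system of [1], now with nonconstant anchoring. Unlike [1], we do not assert that $d(t)\to b$ in $L^\infty$. Since $d(t)$ is continuous for $t>0$, this cannot hold when $b$ is discontinuous.

For constant material coefficients, Theorem 3.1 goes beyond [11] even in smooth domains. It allows critical data, imposes no compatibility condition on $\nabla b$, and includes strong anchoring. It also removes the assumption made there that $9k_3>k_1$ or $2|k_1-k_3|<\min\{k_2,k_3\}$. On the other hand, [11] allows viscosities depending on $\nabla d$ and obtains higher spatial regularity up to the boundary.

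As in [1], uniqueness is proved within a class defined by a vanishing condition at $t=0$. The director is continuous for positive times, so point defects are excluded. The continuation and partial regularity of large solutions beyond $T^*$ are not addressed here.

## References

1. A. P. Choudhury, A. Hussein, P. Tolksdorf, *Nematic liquid crystals in Lipschitz domains*, arXiv:1709.06384.
2. B. Dahlberg, C. Kenig, G. Verchota, *Boundary value problems for the systems of elastostatics in Lipschitz domains*, Duke Math. J. 57 (1988).
3. J. L. Ericksen, *Hydrostatic theory of liquid crystals*, Arch. Ration. Mech. Anal. 9 (1962).
4. E. Fabes, O. Mendez, M. Mitrea, *Boundary layers on Sobolev–Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains*, J. Funct. Anal. 159 (1998).
5. P. Feehan, M. Maridakis, *Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces*, J. Reine Angew. Math. 765 (2020).
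6. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
7. W. Gao, *Layer potentials and boundary value problems for elliptic systems in Lipschitz domains*, J. Funct. Anal. 95 (1991).
8. J. Geng, *$W^{1,p}$ estimates for elliptic problems with Neumann boundary conditions in Lipschitz domains*, Adv. Math. 229 (2012).
9. J. Geng, Z. Shen, L. Song, *Uniform $W^{1,p}$ estimates for systems of linear elasticity in a periodic medium*, J. Funct. Anal. 262 (2012).
10. R. Hardt, D. Kinderlehrer, F.-H. Lin, *Existence and partial regularity of static liquid crystal configurations*, Comm. Math. Phys. 105 (1986).
11. M. Hieber, J. Li, M. Wilke, *Nematic liquid crystals: Ericksen–Leslie theory with general stress tensors*, arXiv:2505.11898.
12. M. Hieber, J. Prüss, *Dynamics of the Ericksen–Leslie equations with general Leslie stress I*, arXiv:1607.06599.
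13. M.-C. Hong, Y. Mei, *Well-posedness of the Ericksen–Leslie system for the Oseen–Frank model in $L^3_{uloc}(\mathbb R^3)$*, arXiv:1703.02214.
14. D. Jerison, C. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995).
15. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).
16. H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
17. F. M. Leslie, *Some constitutive equations for liquid crystals*, Arch. Ration. Mech. Anal. 28 (1968).
18. Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).
19. Z. Shen, *Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains*, Arch. Ration. Mech. Anal. 205 (2012).
20. Z. Shen, *Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain*, arXiv:2609.02552.
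21. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).
22. P. Tolksdorf, *On the $L^p$-theory of the Navier–Stokes equations on three-dimensional bounded Lipschitz domains*, Math. Ann. 371 (2018).
23. P. Tolksdorf, *A non-local approach to the generalized Stokes operator with bounded measurable coefficients*, arXiv:2011.13771.
24. H. Wu, X. Xu, C. Liu, *On the general Ericksen–Leslie system: Parodi's relation, well-posedness and stability*, arXiv:1105.2180.
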